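\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{subsection}{section}
\numberwithin{equation}{subsection}
\newtheorem*{thm*}{Theorem}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand\cA{\mathcal A}\newcommand\cB{\mathcal B}\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}\newcommand\cG{\mathcal G}\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}\newcommand\cM{\mathcal M}\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}\newcommand\cP{\mathcal P}\newcommand\cU{\mathcal U}
\newcommand\cV{\mathcal V}\newcommand\cW{\mathcal W}\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}\newcommand\cZ{\mathcal Z}
\newcommand\ZZ{\mathbb Z}\newcommand\PP{\mathbb P}\newcommand\fT{\mathfrak T}
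\newcommand\bmu{\boldsymbol\mu}
\newcommand\Sec{\underline{\mathrm{Sec}}}
\newcommand\sHom{\mathcal H\mathit{om}}
\DeclareMathOperator\Spec{Spec}\DeclareMathOperator\Isom{Isom}
\DeclareMathOperator\Aut{Aut}\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Bun{Bun}\DeclareMathOperator\Pic{Pic}

\begin{document}

\title[Twisted and wild]{Twisted stable maps to wild Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and the main theorem}
Let $\cM$ be a proper, finitely presented algebraic stack with finite inertia over a scheme $S$, and let $M$ be its coarse moduli space. Passing to coarse spaces defines a morphism
\[
\Phi\colon \cK_{g,n}(\cM)\longrightarrow \cK_{g,n}(M)
\]
from twisted stable maps to Kontsevich's stable maps. Abramovich, Olsson and Vistoli \cite[Theorem 4.3]{AOV2}, extending \cite{AV}, proved that $\Phi$ is proper and quasi-finite when $\cM$ is tame, that is, when its stabilizers are linearly reductive. The relative coarse moduli space of $\Phi$ is then finite, or equivalently both affine and proper, over $\cK_{g,n}(M)$.

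We show that affineness holds for every target, and that properness needs tameness only at the generic points of the source curve. In positive genus we determine exactly the targets for which $\Phi$ is proper, and those for which it is quasi-finite.

We assume that $M$ is finitely presented over $S$, which is automatic if $S$ is locally noetherian or $\cM$ is tame. The \emph{wild locus} $W\subset M$ is the closed set of points whose geometric stabilizer is not linearly reductive. We call a point \emph{additive} if its geometric stabilizer contains $\alpha_p$.

\begin{thm*}[Theorem \ref{main} below]
With no tameness assumption on $\cM$, the following hold.
\begin{enumerate}
\item The morphism $\Phi$ is finitely presented with finite diagonal, and its relative coarse moduli space is affine over $\cK_{g,n}(M)$.
\item It is proper and quasi-finite over the open substack of stable maps which send no irreducible component into $W$.
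\item Its fiber over a stable map has finitely many points if the components sent into $W$ avoid the additive points.
\item Let $g\ge1$ and $2g-2+n>0$. Then $\Phi$ is proper if and only if $\cM$ is tame, and quasi-finite if and only if there are no additive points.
\end{enumerate}
\end{thm*}

The theorem of \cite{AOV2} is the case $W=\emptyset$ of (2). In (2) the curve is allowed to meet $W$, even at nodes and markings. For instance, for $\overline{\cM}_{1,1}$ over $\ZZ[1/2]$ the only maps excluded are those contracting a component to the point $j=0$ in characteristic $3$.

The main new statement is (1). It implies that over a normal base a generically quasi-finite family of lifts can lose properness only along a divisor. So the hypothesis of (2) need only hold in codimension one for such a family to be proper (Corollary \ref{purity}). It also gives quasi-projective coarse spaces when $M$ is projective (Corollary \ref{qproj}).

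\subsection{Plan of the paper}
In Section \ref{S:sections} we describe the base changes of $\Phi$ as stacks of twisted sections over a family of curves. Section \ref{S:criterion} gives a criterion for affineness, based on Fujita's vanishing theorem. To apply it we need three facts.
\begin{enumerate}
\item The stack of twisted sections is bounded, and its fibers are quasi-affine up to a finite cover (Section \ref{S:fibers}).
\item A family of twisted sections has a limit as soon as it has one at the generic points of the special curve (Section \ref{S:valuative}).
\item After an alteration of the base, the locus where there is no such limit is the support of a \emph{nef} Cartier divisor (Section \ref{S:divisor}).
\end{enumerate}
The third is the heart of the proof. The theorem is assembled in Section \ref{S:main}, and the examples of Section \ref{S:examples} give the necessity statements in (4).

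\subsection{Sharpness and earlier work}
By (4), neither properness nor quasi-finiteness can be added to (1). The restriction on the genus in (4) is needed as well: in genus zero neither property is determined by the stabilizers (see \ref{genus0}), and we do not classify that case.

The stack $\cK_{g,n}(\cM)$ is algebraic for all $\cM$ as above \cite[Proposition 4.2]{AOV2}; see \cite{HR} for much more general Hom-stacks. Boundedness was known for Deligne--Mumford targets \cite{Ols} and for tame ones. The failure of properness for $\cB(\ZZ/p)$ is explained in \cite[1.3]{AOV2}, and we reuse that example. Bresciani and Vistoli \cite{BV} refined the valuative criterion for tame stacks. Mehidi \cite{Meh} extended it to log regular sources and showed that it characterizes tameness, in the spirit of (4). Proper spaces of certain wild covers are built in \cite{Mau,AR,Hip} by changing the moduli problem, and \cite{DI} treats infinite stabilizers in characteristic zero. Here the moduli problem of \cite{AOV2} is left unchanged.

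The precedent for (1) is the commutative case. Torsors under a commutative finite flat group scheme coming from the base are classified by homomorphisms from its Cartier dual to the Picard scheme \cite{Ray}. For $\ZZ/p$, affineness is closely related to the purity of $p$-rank strata, for which see \cite{LV}. This description is not available for a general target.

\section{Twisted sections}\label{S:sections}

Twisted curves and twisted stable maps are those of \cite[Definitions 2.1 and 4.1]{AOV2}. Finite and affine morphisms are representable by definition. For a pointed nodal curve $C$ we write $C^{\mathrm{gen}}$ for the complement of the nodes and markings. Over this locus a twisted curve is isomorphic to its coarse space. A uniformizer of a discrete valuation ring is denoted $\varpi$.

\begin{definition}
A morphism $\cY\to X$ from an algebraic stack to an algebraic space is a \emph{stacky homeomorphism} if it is proper and finitely presented, has finite diagonal, and each geometric fiber has exactly one point. A \emph{presentation} is a finite locally free surjection $\pi\colon Z\to\cY$ with $Z$ finite over $X$. Given one, we put $\cV=\pi_*\cO_Z$.
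\end{definition}

Every base change of $\cM\to M$ is a stacky homeomorphism. We say that $\cY$ is tame, or additive, at a point of $X$ according to the stabilizer of the geometric fiber. The vector bundle $\cV$ is \emph{faithful}: an automorphism of $y\colon T\to\cY$ acting trivially on $y^*\cV$ is trivial. Indeed, $\Aut(y)$ acts freely on the faithfully flat $T$-scheme $T\times_\cY Z$.

For a stack $\cX$ over $X$, let $\cY(\cX)$ be the groupoid of $X$-morphisms $\cX\to\cY$. When everything lies over a base $B$, let $\Sec(\cY/\cX)$ be the $B$-stack $T\mapsto\cY(\cX_T)$. In all our uses $\cX$ is proper and flat over $B$ and the diagonals are finite, so this stack is algebraic and locally finitely presented \cite[Theorem C.2]{AOV2}.

\subsection{Standard facts}\label{facts}
We use the following results.
\begin{enumerate}
\item[(a)] A stack of finite type and with finite diagonal over a noetherian scheme receives a finite surjection from a scheme \cite[Theorem 2.7]{EHKV}.
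\item[(b)] A stacky homeomorphism over a noetherian $X$ has a presentation \'etale locally on $X$. This holds over the coarse space of $\cY$ by the proof of the Keel--Mori theorem \cite{KM,Con}, and that space is finite and universally homeomorphic over $X$.
\item[(c)] The tame locus is open \cite[Proposition 3.6]{AOV1}.
\item[(d)] A stack obtained by gluing two stacks along a closed substack, or one stack along two disjoint copies of a closed substack, is a pushout among algebraic stacks \cite[Appendix A]{AGV}.
\item[(e)] The stack of twisted curves with indices at most $N$ is of finite type over the stack of pointed nodal curves. Its geometric fibers are disjoint unions of quotients of finite local schemes by finite group schemes, one for each choice of indices. Over a strictly henselian discrete valuation ring, one obtains a twisted curve with coarse space $C$ by choosing an index at each marking and, at each node $uv=t$ of the closed fiber, an index $r$ and an $r$-th root $s$ of $t$. The chart at that node is $zw=s$, with $u=z^r$ and $v=w^r$ \cite[A.5--A.9]{AOV2}.
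\end{enumerate}

\begin{lemma}\label{finite}
Let $I\to\cX$ be a finite morphism of algebraic stacks, with $\cX$ flat over a noetherian scheme $T$.
\begin{enumerate}
\item If $T$ is the spectrum of a discrete valuation ring and the closed fiber of $\cX$ is reduced, every section of $I$ over the generic fiber extends uniquely to $\cX$.
\item If $\cX$ is proper over $T$, then $\Sec(I/\cX)$ is affine and of finite type over $T$. It is finite if the geometric fibers of $\cX$ are reduced.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $\Spec A\to\cX$ be smooth. If $a/\varpi^m$ with $m>0$ is integral over $A$, then $a$ is nilpotent modulo $\varpi$, hence divisible by $\varpi$. So $A$ is integrally closed in $A[1/\varpi]$, which proves (1).

In (2), the functor of module homomorphisms $\cO_I\to\cO_\cX$ is affine and of finite type over $T$ \cite[Theorem D]{Hall}. Algebra homomorphisms form a closed subscheme of it. With reduced fibers this subscheme is proper by (1), hence finite.
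\end{proof}

In particular, if $\cY'\to\cY$ is finite and $\cX$ is proper and flat with reduced geometric fibers, then $\Sec(\cY'/\cX)\to\Sec(\cY/\cX)$ is finite.

\begin{definition}
Let $C\to B$ be an $n$-pointed nodal curve and $\cY\to C$ a stacky homeomorphism. A \emph{twisted section} over a $B$-scheme $T$ is an $n$-marked twisted curve $\cC$ with pointed coarse space $C_T$, together with a representable $C$-morphism $\xi\colon\cC\to\cY$. These form a $B$-stack $\cK=\cK(\cY/C)$.
\end{definition}

If $C\to M$ is a stable map over $B$ and $\cY=C\times_M\cM$, then $\cK\to B$ is the corresponding base change of $\Phi$.

\begin{proposition}\label{diagonal}
If $B$ is noetherian, then $\cK$ is an algebraic stack, locally of finite type over $B$, with finite diagonal.
\end{proposition}

\begin{proof}
Let $N$ bound the orders of the stabilizers of $\cY$, and let $\fT\to B$ be the stack of twisted curves with coarse space $C$ and indices at most $N$. As in \cite[Proposition 4.2]{AOV2}, $\cK$ is the open substack of representable morphisms in $\Sec(\cY/\cC)$, where $\cC\to\fT$ is the universal curve.

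Take two twisted sections $\xi_i\colon\cC_i\to\cY_T$ over a noetherian scheme $T$. They are representable, proper and quasi-finite, hence finite. The $\cY_T$-morphisms $\cC_1\to\cC_2$ are the sections of $\cC_1\times_{\cY_T}\cC_2\to\cC_1$, so they form a finite $T$-scheme by Lemma \ref{finite}. The same holds in the other direction. The isomorphisms are the pairs of mutually inverse morphisms that respect the markings, and these are closed conditions.
\end{proof}

The next lemma takes the place of both the Purity Lemma and Proposition 3.6 of \cite{AOV2}, whose proofs use the tameness of the target.

\begin{lemma}\label{descent}
Let $\cY\to X$ be a stacky homeomorphism, and let $\rho\colon\cU\to\cX$ be a morphism of noetherian stacks over $X$ with $\cO_\cX=\rho_*\cO_\cU$. Then $\cY(\cX)\to\cY(\cU)$ is fully faithful. If $\cY$ has a presentation, then $\xi\in\cY(\cU)$ is in the essential image as soon as $\xi^*\cV$ is the pullback of a vector bundle on $\cX$.
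\end{lemma}

\begin{proof}
The hypothesis on $\rho$ is stable under flat base change. It implies that an affine morphism to $\cX$ has the same sections over $\cX$ and over $\cU$. Applied to $\Isom$, this gives full faithfulness.

Suppose that $\xi^*\cV=\rho^*\cA$. Then $\cA=\rho_*\xi^*\cV$ is an algebra. Its spectrum $\overline P$ is a finite flat cover of $\cX$, which pulls back to $P=\cU\times_\cY Z$. As $Z$ is affine over $X$, the map $P\to Z$ factors through $\overline P$. We get an object of $\cY(\overline P)$ whose pullback to $P$ is $\xi|_P$. By full faithfulness over the double and triple fiber products of $\overline P$ over $\cX$, the descent datum of $\xi|_P$ comes from a descent datum for $\overline P\to\cX$. Flat descent gives the required object.
\end{proof}

\section{Interlude: A criterion for affineness}\label{S:criterion}

Call a stack of finite type over a field \emph{almost quasi-affine} if it receives a finite surjection from a quasi-affine scheme. This property passes to products, to the source of a quasi-affine morphism of finite type, and to the target of a finite surjection.

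Let $B$ be an affine scheme of finite type over $\ZZ$, and $T$ a projective $B$-scheme. A line bundle on $T$ is \emph{nef} if it has nonnegative degree on every complete curve lying over a closed point of $B$. We use Fujita vanishing in the form proved by Keeler \cite[Theorem 1.5]{Kee}: if $L$ is ample on $T$, there is $m_0$ such that $H^i(T,L^m\otimes N)=0$ for all $i>0$, all $m\ge m_0$ and all nef $N$. We also use Chevalley's theorem: an algebraic space receiving an integral surjection from an affine scheme is affine \cite[Theorem 8.1]{Rydh}.

\begin{proposition}\label{criterion}
Let $K$ be a separated $B$-scheme of finite type. Assume that
\begin{enumerate}
\item the geometric fibers of $K\to B$ are almost quasi-affine, and
\item every integral scheme finite over $K$ receives a proper surjection from $T\smallsetminus D$, for some projective $B$-scheme $T$ and some nef effective Cartier divisor $D$ on $T$.
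\end{enumerate}
Then $K$ is affine.
\end{proposition}

\begin{proof}
We show by induction on the dimension that every scheme $K'$ finite over $K$ is affine. By Chevalley's theorem we may assume that $K'$ is integral, and we may replace it by a finite cover.

Let $b\in B$ be the image of the generic point. A cover as in (1) descends to a finite extension of $k(b)$, so $K'_b$ has a finite cover by a normal integral quasi-affine scheme. After normalizing $K'$ in the function field of this cover, we may assume that $K'_b$ is quasi-affine. Now $K'_b$ is the generic fiber of $K'$ over the integral affine scheme $\overline{\{b\}}$. Hence the generic stalk of any coherent sheaf on $K'$ is spanned by global sections.

Choose $f\colon U=T\smallsetminus D\to K'$ as in (2), and $L$ ample on $T$. For large $m$ and $i>0$, Fujita vanishing gives
\[
H^i(U,L^m)=\varinjlim_j H^i\bigl(T,L^m(jD)\bigr)=0.
\]
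For large $m$ we also have $R^if_*L^m=0$ for $i>0$, and $f^*f_*L^m\to L^m$ is surjective. So $\cG=f_*L^m$ is a coherent sheaf with nonzero generic stalk and no higher cohomology.

Let $\cH$ be coherent on $K'$. Since global sections span the generic stalk of $\sHom(\cG,\cH)$, there is a generically surjective map $u\colon\cG^{\oplus a}\to\cH$. Its cokernel lives on a closed subscheme of smaller dimension, which is affine by induction. Hence for $i>0$ the group $H^i(\cH)$ is a quotient of $H^i(\operatorname{im}u)\simeq H^{i+1}(\ker u)$. By descending induction on $i$, all higher cohomology of coherent sheaves vanishes. So $K'$ is affine by Serre's criterion.
\end{proof}

\section{Boundedness and the fibers}\label{S:fibers}

The result of this section is the following.

\begin{proposition}\label{fibers}
If $B$ is noetherian, then $\cK(\cY/C)$ is of finite type over $B$, and its geometric fibers are almost quasi-affine.
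\end{proposition}

We first treat torsors on a smooth curve, and then reduce to that case. In the next two lemmas $X\to B$ is a smooth projective curve with connected geometric fibers, and $G$ is a finite locally free group scheme over $X$, not necessarily coming from $B$. Put $\Bun_G=\Sec(\cB G/X)$. The first proof borrows Nori's slope argument \cite{Nori} and the evaluation at many points used by Mumford and Seshadri for moduli of vector bundles.

\begin{lemma}\label{bun}
The stack $\Bun_G$ is of finite type over $B$, and its geometric fibers are almost quasi-affine.
\end{lemma}

\begin{proof}
{\sc Step 1: Boundedness.} We may assume $B$ affine and connected. Choose an ample $\cO(1)$ on $X$ such that $\cO_G(1)$ is globally generated. Let $P$ be a torsor on a geometric fiber of $X$, and view $\cA=\cO_P$ as a vector bundle on that fiber. It becomes isomorphic to $\cO_G$ on a finite cover by a smooth curve. Therefore $\deg\cA=\deg\cO_G$, and every quotient line bundle of $\cA(1)$ has nonnegative degree. For any point $x$, Serre duality gives
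\[
H^1\bigl(\cA(m)(-x)\bigr)^\vee=\Hom\bigl(\cA(1),\omega(x)(1-m)\bigr)=0
\]
once $\omega(x)(1-m)$ has negative degree. Fix such an $m$. Then $\cA(m)$ is globally generated and has no $H^1$, so the bundles $\cA$ all occur in one Quot scheme. The algebra structures and coactions making $\Spec\cA$ a torsor are parametrized by a scheme of finite type over it. Hence $\Bun_G$ is quasi-compact.

{\sc Step 2: An ample line bundle.} Now let $B=\Spec k$ with $k$ algebraically closed. Let $\cN$ be the kernel of $H^0(\cA(m))\otimes\cO_X\to\cA(m)$. As $\cA$ and $\cA'$ run through all torsors, the bundles
\[
\cA(m),\quad \sHom(\cN,\cA'(m)),\quad \sHom(\cA^{\otimes j},\cA')\ \ (j=0,1,2),\quad \sHom(\cA,\cA'\otimes\cO_G)
\]
form a bounded family. So there are distinct points $x_1,\dots,x_e$ such that none of these bundles has a nonzero section vanishing at all the $x_i$.

Let $T\to\Bun_G$ be the finite flat cover classifying torsors with a point over each $x_i$. These points identify $\cA|_{x_i}$ with $\cO_G|_{x_i}$. By the choice of the $x_i$, the points of $T$ have trivial automorphism group schemes. So $T$ is an algebraic space, and it is separated by Lemma \ref{finite}. The spaces $H^0(\cA(m))$ form a subbundle $\cW$ of the trivial bundle with fiber $\bigoplus_i\cO_G(m)|_{x_i}$. This defines a morphism $\gamma$ from $T$ to a Grassmannian.

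Suppose that two $k$-points have the same image under $\gamma$, so that $H^0(\cA(m))=H^0(\cA'(m))$. The evaluation map $\cN\to\cA'(m)$ vanishes at the $x_i$, hence vanishes. We obtain an isomorphism $\cA\to\cA'$ compatible with the identifications at the $x_i$. It respects unit, multiplication and coaction at the $x_i$, hence everywhere. Thus $\gamma$ is injective on $k$-points. By Zariski's main theorem it is quasi-affine, so $T$ is a scheme and $\det\cW^{-1}$ is ample.

{\sc Step 3: This line bundle is torsion.} Let $T'$ be the normalization of $T_{\mathrm{red}}$ and $T^\circ$ its smooth locus. On $X\times T^\circ$ the universal bundle $\cA$ and the pullback of $\cO_G$ become isomorphic on the universal torsor, which is a finite flat cover. By the projection formula they have the same Chern character in the rational Chow ring. By Grothendieck--Riemann--Roch, $\cW|_{T^\circ}$ then has the Chern character of the constant complex $R\Gamma(X,\cO_G(m))\otimes\cO_{T^\circ}$. Hence $\det\cW$ is torsion on $T^\circ$, and so on the normal scheme $T'$. Therefore $\cO_{T'}$ is ample, that is, $T'$ is quasi-affine.
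\end{proof}

\begin{lemma}\label{gerbe}
Let $\cY\to X$ be a stacky homeomorphism with a section $s_0$. Suppose that $G$ is a closed subgroup scheme of $\Aut(s_0)$, with equality over an open set dense in every fiber. Then $\Bun_G\to\Sec(\cY/X)$ is finite and surjective.
\end{lemma}

Over a field such a $G$ always exists: take the closure of the generic fiber of $\Aut(s_0)$.

\begin{proof}
The morphism $\cB G\to\cY$ is representable, proper and quasi-finite, hence finite. So the map in question is finite by Lemma \ref{finite}.

Let $s$ be a section over a geometric fiber of $X$. The generic fiber of $\Isom(s_0,s)$ is nonempty, hence a $G$-torsor. Its closure $P$ is finite and flat over the curve, and $G$ acts freely on it. The closed immersion $P\times G\to P\times P$ is a map between finite flat schemes of the same degree, so it is an isomorphism. Thus $P$ is a torsor, and it maps to $s$.
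\end{proof}

\begin{proof}[Proof of Proposition \ref{fibers}]
By \ref{facts}(e), the stack $\fT$ in the proof of \ref{diagonal} is of finite type over $B$, and its geometric fibers have finite covers by finite schemes. So it suffices to prove both assertions for $\Sec(\cY/\cC)$, where $\cC\to B$ is a fixed twisted curve. We adapt the d\'evissage of \cite[Proposition 4.4]{AOV2}.

First let $B=\Spec k$ with $k$ algebraically closed. Let $\cC_i$ be the components of the normalization of $\cC$, and $\Sigma$ the union of the residual gerbes of the nodes. By \ref{facts}(a) there is a smooth projective connected curve $X_i$ with a finite surjection to $\cC_i\times_C\cY$. Then $X_i\to\cC_i$ is finite and flat, and $\cY$ has a section over $X_i$. With $G_i$ as in Lemma \ref{gerbe}, we have morphisms
\begin{equation}\label{chain}
\Sec(\cY/\cC)\xrightarrow{\ a\ }\prod_i\Sec(\cY/\cC_i)\xrightarrow{\ b\ }\prod_i\Sec(\cY/X_i)\xleftarrow{\ c\ }\prod_i\Bun_{G_i}.
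\end{equation}
By \ref{facts}(d), lifting an object through $a$ amounts to giving a section of an $\Isom$ scheme over $\Sigma$. As $\Sigma$ is reduced, $a$ is finite by Lemma \ref{finite}. Lifting through $b$ amounts to giving sections of $\Isom$ schemes over the $X_i\times_{\cC_i}X_i$, subject to the closed cocycle condition. So $b$ is affine and of finite type. Finally $c$ is finite and surjective. Lemma \ref{bun} now shows that $\Sec(\cY/\cC)$ is of finite type and almost quasi-affine.

For general $B$ it remains to prove quasi-compactness. By noetherian induction we may assume $B$ integral and affine, and make a dominant base change of finite type. The data just chosen over the geometric generic point spread out over such a base change, with the same properties. Then \eqref{chain} and Lemma \ref{bun} apply again.
\end{proof}

\section{The valuative criterion}\label{S:valuative}

Let $R$ be a discrete valuation ring with generic point $\eta$. Let $X$ be a relative curve over $R$, smooth at a generic point $\zeta$ of its closed fiber, and let $\cY\to X$ be a stacky homeomorphism. Then $\cO_{X,\zeta}$ is a discrete valuation ring with uniformizer $\varpi$.

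A section of $\cY$ over a dense open subset of $X_\eta$ has \emph{good reduction at $\zeta$} if its restriction to the fraction field of $\cO_{X,\zeta}$ extends over $\cO_{X,\zeta}$. This property is preserved by extensions of $R$. It can be checked on an \'etale neighborhood of $\zeta$, because the descent datum extends by Lemma \ref{finite}(1).

\begin{lemma}\label{tame}
If $\cY$ is tame at $\zeta$, every such section acquires good reduction at $\zeta$ over $R[\varpi^{1/e}]$ for some $e$.
\end{lemma}

\begin{proof}
By \ref{facts}(c), $\cY$ is proper and tame over $\cO_{X,\zeta}$. By \cite[Theorem 3.1]{BV}, a generic section of such a stack extends to the $e$-th root stack along the closed point, for some $e$. The spectrum of $\cO_{X,\zeta}[\varpi^{1/e}]$ maps to this root stack.
\end{proof}

The next result has no tameness hypothesis. Its proof follows the outline of \cite[Proposition 4.5]{AOV2}. The use of reflexive hulls is the classical way to prove purity on a regular surface; compare \cite{MB} for finite flat torsors.

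\begin{proposition}\label{valuative}
Let $B=\Spec R$ and $(\cC_\eta,\xi)\in\cK(\eta)$. If $\xi$ has good reduction at every generic point of the closed fiber of $C$, then $(\cC_\eta,\xi)$ extends to an object of $\cK(R')$ for some extension of discrete valuation rings $R\subset R'$.
\end{proposition}

\begin{proof}
{\sc Step 1: Reduction to finitely many points.} We may assume $R$ complete with algebraically closed residue field. Call a node $uv=t$ of the closed fiber \emph{persistent} if $t=0$, and \emph{isolated} otherwise. Using \ref{facts}(e), let $\cC$ be a twisted curve over $C$ with the indices of $\cC_\eta$ at markings and persistent nodes, and index $1$ at isolated nodes. After a finite extension of $R$, its generic fiber is $\cC_\eta$. We remain free to change the index at an isolated node $uv=\varpi^l$ to any divisor of $l$. This changes $\cC$ only over that point.

By hypothesis $\xi$ extends away from finitely many points $c$ of the closed fiber, among which we include the nodes and markings. A twisted curve over $R$ has depth two at these points. By the full faithfulness in Lemma \ref{descent}, local extensions are unique and therefore glue. So we may work over the strict henselization of $C$ at $c$, where $\cY$ has a presentation.

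{\sc Step 2: Smooth points and isolated nodes.} At a smooth point the twisted curve is $[V/\bmu_r]$, with $V$ regular and local of dimension two. At an isolated node $uv=\varpi^l$ the same holds if we take the index $r=l$, since $V$ is then given by $zw=\varpi$. A vector bundle on the punctured spectrum of $V$ has locally free direct image on $V$, as reflexive modules on $V$ are free. Hence $\xi^*\cV$ extends to a vector bundle on $[V/\bmu_r]$, and $\xi$ extends by Lemma \ref{descent}.

{\sc Step 3: Persistent nodes.} Here the curve is $[V/\bmu_r]$, where $V$ is the union of two regular invariant branches meeting along $\Spec R$. By Step 2, $\xi$ extends over each branch. The isomorphism between the two restrictions to $\cB\bmu_{r,R}$ is given over $\eta$, and it extends by Lemma \ref{finite}(1). The two extensions glue by \ref{facts}(d).

{\sc Step 4: Representability.} In every case we now have $\xi\colon[V/\bmu_r]\to\cY$. Let $\bmu_d\subset\bmu_r$ be the kernel of the map on stabilizers at the closed point. The bundle $\xi^*\cV$ is a $\ZZ/r$-graded free $\cO_V$-module. Lifting a homogeneous basis of its closed fiber, we find a homogeneous basis whose degrees are multiples of $d$.

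At a marking or a persistent node, $V$ has a section over $R$ fixed by $\bmu_r$. The group $\bmu_d$ acts trivially on $\xi^*\cV$ along this section. Since $\cV$ is faithful and $\xi$ is representable over $\eta$, we get $d=1$.

At an isolated node, $V'=V/\bmu_d$ is given by $z'w'=\varpi^d$, where $z'=z^d$ and $w'=w^d$. So $[V'/\bmu_{l/d}]$ is the chart of index $l/d$. The projection $\rho\colon[V/\bmu_l]\to[V'/\bmu_{l/d}]$ satisfies $\rho_*\cO=\cO$, and our basis shows that $\xi^*\cV$ is a pullback under $\rho$. By Lemma \ref{descent}, $\xi$ descends to $[V'/\bmu_{l/d}]$, where it is injective on the stabilizer. We therefore give this node the index $l/d$. The resulting morphism $\cC\to\cY$ is injective on all geometric stabilizers, hence representable.
\end{proof}

\section{The divisor of bad reduction}\label{S:divisor}

Let $B$ be affine and of finite type over $\ZZ$. A \emph{chart} consists of a smooth affine $B$-scheme $X$ whose fibers are geometrically integral curves, a stacky homeomorphism $\cY\to X$, a presentation $\pi\colon Z\to\cY$, and an isomorphism $\pi^*\cV\simeq\cO_Z^r$. An \emph{alteration} is a projective, surjective, generically finite morphism from a normal integral scheme.

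\begin{theorem}\label{divisor}
Fix a chart. Let $T$ be an integral projective $B$-scheme with generic point $\eta$, and let $\xi\in\cY(X_\eta)$. After replacing $T$ by an alteration, there is a nef effective Cartier divisor $D$ on $T$ with the following property.

Let $R$ be a discrete valuation ring, and let $\Spec R\to T$ send the generic point to $\eta$ and the closed point to $t$. Then $\xi$ has good reduction at the generic point of the closed fiber of $X_R$ if and only if $t\notin D$.
\end{theorem}

The conclusion is preserved by further alterations. The idea is to trivialize $\xi^*\cV$ on a cover of $X_\eta$, and to degenerate this cover as a stable map, as is done for Hurwitz spaces in \cite{AO}. The divisor $D$ measures the degeneration of the trivialization. It is nef because the fibers of the cover stay reduced.

\begin{proof}
{\sc Step 1: A cover with reduced fibers.} Let $\overline Z$ be a projective $B$-scheme containing the affine scheme $Z$ as an open subscheme. Normalize a reduced irreducible component of $X_{\bar\eta}\times_\cY Z$ and take its smooth projective model. This curve has a nonconstant, hence stable, map to $\overline Z$.

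Stable maps to $\overline Z$ of fixed genus and degree form a proper stack with finite diagonal over $B$ \cite[Theorem 2.8]{AO}. By \ref{facts}(a) and Chow's lemma, after an alteration our map extends to a projective nodal curve $\overline Q\to T$ with a morphism to $\overline Z$. Let $Q\subset\overline Q$ be the preimage of $Z$. We have morphisms
\[
z\colon Q\to Z,\qquad q\colon Q\to X_T .
\]
The scheme $Q$ is integral and flat over $T$, with geometrically reduced fibers. The morphism $q$ is proper and surjective, and it is finite and flat over $X_\eta$, say of degree $d$. Enlarging $k(\eta)$ if necessary, we have an isomorphism $\theta\colon\xi q\simeq\pi z$ over $Q_\eta$.

For a field-valued point $t$ of $T$, no connected component of $Q_t$ is contracted by $q_t$. Such a component would be proper, hence open and closed in the connected curve $\overline Q_t$, and this contradicts the surjectivity of $q_t$. As $Q_t$ is reduced, it follows that $q_{t*}\cO_{Q_t}$ is torsion free on $X_t$.

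{\sc Step 2: A vector bundle.} Put $\cE_\eta=\xi^*\cV$. Then $\theta$ gives an isomorphism $q^*\cE_\eta\simeq\cO_{Q_\eta}^r$. We claim that, after an alteration, these data extend to a vector bundle $\cE$ on $X_T$ and a homomorphism $\psi\colon q^*\cE\to\cO_Q^r$ such that
\begin{equation}\label{injective}
\cE_t\longrightarrow q_{t*}\cO_{Q_t}^r\quad\text{is injective for every field-valued point $t$ of $T$.}
\end{equation}

Choose a globally generated line bundle $\cN$ on $Q$ with $R^iq_*\cN=0$ for $i>0$. Generating sections embed $\cO_Q^r$ as a subbundle of some $\cN^{\oplus a}$. The sheaf $\cP=q_*\cN^{\oplus a}$ is resolved by a finite \v Cech complex of $T$-flat modules. So it is flat over $T$, and its formation commutes with base change on $T$.

We have $\cE_\eta\subset\cP_\eta$. By the flattening theorem \cite[Premi\`ere partie, 5.2.2]{RG}, after blowing up and normalizing $T$, the quotient $\cP_\eta/\cE_\eta$ extends to a $T$-flat quotient of $\cP$. Let $\cE$ be the kernel. It is flat over $T$, and $\cE_t\to\cP_t$ is injective for all $t$. The map from $q^*\cE$ to the vector bundle $\cN^{\oplus a}/\cO_Q^r$ vanishes over $\eta$, hence vanishes. This defines $\psi$ and proves \eqref{injective}. By Step 1, each $\cE_t$ is torsion free, hence locally free on the smooth curve $X_t$. So $\cE$ is a vector bundle by the fiberwise criterion of flatness.

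{\sc Step 3: The divisor.} The scheme $X_T$ is normal and integral, and $q_*\cO_Q$ is a finite sheaf of domains over it. So the norm maps $q_*\cO_Q$ to $\cO_{X_T}$, and a local section is a unit exactly when its norm is. Let $s$ be the norm of $\det\psi$, a section of $(\det\cE)^{-d}$. It is invertible at a point $x$ if and only if $\psi$ is invertible along $q^{-1}(x)$.

The section $s$ has no zeros on $X_\eta$. Since $X_T\to T$ is smooth with integral fibers, the divisor of $s$ is the pullback of an effective Weil divisor $D$ on $T$. This divisor is Cartier by faithfully flat descent, and $(\det\cE)^{-d}$ is the pullback of $\cO_T(D)$.

{\sc Step 4: The divisor detects bad reduction.} Take $\Spec R\to T$ as in the statement. Let $O$ be the local ring of $X_R$ at the generic point of its closed fiber. The pullback of $q$ to $\Spec O$ is proper, surjective and quasi-finite, so it is the spectrum of a finite $O$-algebra $A$. By Step 1, $A$ has no $\varpi$-torsion and $A/\varpi$ is reduced. In particular $A$ is faithfully flat over $O$.

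Let $E$ be the pullback of $\cE$ to $O$. By \eqref{injective}, $E\to A^r$ is injective modulo $\varpi$, so
\[
E=A^r\cap E[1/\varpi].
\]
By Step 3, $t\notin D$ if and only if $E\otimes_OA\to A^r$ is an isomorphism.

Suppose that $\xi$ extends to $\tilde\xi\in\cY(O)$, and put $E'=\tilde\xi^*\cV$. By Lemma \ref{finite}(1), $\theta$ extends over $A$ and gives $E'\otimes_OA\simeq A^r$. By faithful flatness $E'=A^r\cap E'[1/\varpi]=E$. Hence $t\notin D$.

Conversely, suppose that $E\otimes_OA\simeq A^r$. Put $y=\pi z\in\cY(A)$, so that $y^*\cV=A^r$. Over $A\otimes_OA$, consider
\[
\Isom(p_1^*y,p_2^*y)\longrightarrow\Isom(p_1^*y^*\cV,p_2^*y^*\cV).
\]
This is a monomorphism because $\cV$ is faithful, and it is proper because its source is finite. So it is a closed immersion. The identification $y^*\cV\simeq E\otimes_OA$ gives a section of the target. After inverting $\varpi$, this section is the image of the descent datum on $y$ defined by $\theta$. As $A\otimes_OA$ has no $\varpi$-torsion, the section factors through the source. The cocycle condition holds after inverting $\varpi$, hence holds. So $y$ descends to an extension of $\xi$ over $O$.

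{\sc Step 5: The divisor is nef.} Let $k$ be an algebraic closure of the residue field of a closed point of $B$. It has characteristic $p>0$. Let $\Gamma$ be a smooth projective connected curve of genus $h$ over $k$, with a morphism to $T_k$, and suppose that $\deg_\Gamma D<0$. Let $F$ be the function field of $X_k$. The pullback $\cE_F$ of $\cE$ to $\Gamma_F$ has degree $-\deg_\Gamma D/d>0$.

Replacing $\Gamma$ by the source of a $k$-linear Frobenius morphism multiplies this degree by $p$ and does not change $h$. So we may assume that $\deg\cE_F>rh$. Choose $\gamma\in\Gamma(k)$. Then
\[
\chi\bigl(\cE_F(-\gamma)\bigr)=\deg\cE_F-rh>0,
\]
so $\cE_F$ has a nonzero section $\sigma$ vanishing at $\gamma$.

Let $Q_F\to\Gamma_F$ be the pullback of $q$. The scheme $Q\times_T\Gamma$ is reduced, being flat over $\Gamma$ with reduced fibers, and $Q_F$ is its generic fiber over $X_k$. Thus $Q_F$ is reduced and proper over $F$. Now $\psi(q^*\sigma)$ is an $r$-tuple of regular functions on $Q_F$ which vanish over $\gamma$. An irreducible component dominating $\Gamma_F$ has a point over $\gamma$, and its ring of regular functions is a field. Hence $\psi(q^*\sigma)$ is zero on every such component, and so over the generic point of $\Gamma_F$. This point is also the generic point of $X_\tau$, where $\tau$ is the generic point of $\Gamma$. That contradicts \eqref{injective} for $t=\tau$.
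\end{proof}

\section{Twisted stable maps}\label{S:main}

We first prove the theorem for twisted sections. No stability condition is involved.

\begin{theorem}\label{relative}
Let $B$ be any scheme, $C\to B$ a pointed nodal curve, and $\cY\to C$ a stacky homeomorphism.
\begin{enumerate}
\item The stack $\cK=\cK(\cY/C)$ is finitely presented over $B$ with finite diagonal, and its coarse moduli space is affine over $B$.
\item The set of $b\in B$ such that $\cY$ is tame at the generic points of $C_b$ is open, and $\cK$ is proper and quasi-finite over it.
\item Let $b$ be a geometric point. Suppose that on each irreducible component of $C_b$, the stack $\cY$ is either generically tame or nowhere additive. Then $\cK_b$ has finitely many points.
\end{enumerate}
\end{theorem}

\begin{proof}
{\sc Step 1: Reductions.} The set in (2) is open by \ref{facts}(c) and the semicontinuity of the fiber dimension of the wild locus. We may assume $B$ affine. Then $C$ and $\cY$ descend to an affine scheme of finite type over $\ZZ$ \cite[Appendix B]{Rydh}; the condition that geometric fibers have one point is constructible, so it descends too.

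Over such a base, Propositions \ref{diagonal} and \ref{fibers} apply. By \ref{facts}(a) there is a finite surjection $K\to\cK$ from a scheme. We will show that $K$ is affine, and finite over the open set in (2). These statements survive base change, and with Chevalley's theorem they imply (1) and (2). So we assume $B$ affine and of finite type over $\ZZ$, and we may work \'etale locally on it.

{\sc Step 2: Charts.} We may assume that there are finitely many \'etale morphisms $X_j\to C^{\mathrm{gen}}$, whose images are jointly dense in every fiber, such that each $\cY_{X_j}\to X_j$ underlies a chart.

To see this, fix a geometric point $b$ and a component of $C_b$. By \ref{facts}(b) there is an \'etale $X\to C^{\mathrm{gen}}$ meeting this component, over which $\cY$ has a presentation. After an \'etale localization of $B$, the smooth morphism $X\to B$ has a section whose value $x$ at $b$ lies over the component. The union of the connected components of the fibers that meet the section is open \cite[IV.15.6.5]{EGA}. Inside it choose an affine neighborhood of $x$ over which $\pi^*\cV$ is free. This is possible because $Z$ is finite over $X$. Shrink $B$ so that the section stays in this neighborhood; we then have a chart. Do this for each component. The complement of the images is closed in $C$ and has finite fiber over $b$, hence has finite fibers near $b$.

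{\sc Step 3: Affineness.} We apply Proposition \ref{criterion} to $K$. Its first hypothesis holds by Proposition \ref{fibers}. For the second, let $K'$ be integral and finite over $K$. By Chow's lemma there is a proper surjection $U\to K'$, with $U$ open in an integral projective $B$-scheme $T$. Let $\xi$ be the twisted section at the generic point of $T$. Apply Theorem \ref{divisor} to the restriction of $\xi$ to each chart in turn, replacing $T$ by an alteration and $U$ by its preimage. Let $D$ be the sum of the resulting divisors. It is nef, and we claim that $U=T\smallsetminus D$.

Let $t\in T$ be a point other than the generic one. Choose a discrete valuation ring $R$ of the function field dominating $\cO_{T,t}$. If $t\in U$, the twisted section extends over $R$. Then $\xi$ extends over $C_R^{\mathrm{gen}}$, so it has good reduction on each chart, and $t\notin D$.

If $t\notin D$, then $\xi$ has good reduction on each chart, hence at every generic point of the closed fiber of $C_R$. By Proposition \ref{valuative} it extends to $\Spec R'\to\cK$. Since $U\to\cK$ is proper and representable, this lifts to a morphism $\Spec R'\to U$ extending the given one at the generic point. As $T$ is separated, $t\in U$. This proves the claim, and $K$ is affine.

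{\sc Step 4: Properness.} Suppose that the open set in (2) is all of $B$. Let $R$ be a discrete valuation ring over $B$ with fraction field $F$, and take a point of $K(F)$. By Lemma \ref{tame} and Proposition \ref{valuative}, its image in $\cK$ extends over some extension $R'$ of $R$. So does the point itself, since $K\to\cK$ is finite. As $K$ is affine and $R'\cap F=R$, the point extends over $R$. Hence $K$ is proper and affine, that is, finite over $B$.

{\sc Step 5: Quasi-finiteness.} For (3), let $B=\Spec k$ with $k$ algebraically closed. By \ref{facts}(e) and the finiteness of $a$ in \eqref{chain}, it suffices to show that each $\Sec(\cY/\cC_i)$ has finitely many points.

There is a finite, generically \'etale cover $X\to\cC_i$ by a smooth projective connected curve. Indeed, if there are stacky points, let $e\ge2$ be a common multiple of their indices, and let $f$ be a rational function on the coarse curve with a simple zero at each of them. The cover $y^e+fy+f=0$ is separable and totally ramified at these points, so it lifts to the root stack $\cC_i$. The scheme $X\times_{\cC_i}X$ is flat and generically \'etale over $X$, hence reduced. So the argument for $b$ in \eqref{chain} now shows that $\Sec(\cY/\cC_i)\to\Sec(\cY/X)$ is finite. If $\cY$ is generically tame on $X$, we conclude by applying (2) to the unpointed curve $X$.

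Otherwise $k$ has characteristic $p>0$ and $\cY$ is nowhere additive on $X$. We may assume that there is a section. By Lemma \ref{gerbe} it suffices to treat $\Bun_G$, where no closed fiber of $G\to X$ contains $\alpha_p$. A connected finite group scheme over $k$ not containing $\alpha_p$ is diagonalizable \cite[IV, \S3, 3.7]{DG}. Over the complete local ring at a closed point of $X$, the identity component of $G$ is therefore finite and flat with diagonalizable closed fiber. By the rigidity of groups of multiplicative type \cite[X, 2.3]{SGA3}, it is a product of groups $\bmu_{p^a}$. Hence the kernel $\Delta$ of a high power of the relative Frobenius is open and closed in $G$ and of multiplicative type, and $H=G/\Delta$ is finite \'etale.

Since $\pi_1(X)$ is topologically finitely generated, there are finitely many $H$-torsors. Choose a connected finite \'etale cover $X'\to X$ which trivializes all of them and makes $\Delta$ diagonalizable. On $X'$, every $G$-torsor coming from $X$ is induced from a $\Delta$-torsor. There are finitely many of these, because $H^1(X',\bmu_{p^a})=\Pic(X')[p^a]$ is finite. As above, pullback to $X'$ is a finite morphism of stacks of sections. So $\Bun_G$ has finitely many points.
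\end{proof}

\begin{theorem}\label{main}
Let $\cM$ be a proper, finitely presented algebraic stack with finite inertia over a scheme $S$, with finitely presented coarse space $M$ and wild locus $W$. Let $\Phi\colon\cK_{g,n}(\cM)\to\cK_{g,n}(M)$ be the natural morphism.
\begin{enumerate}
\item $\Phi$ is finitely presented with finite diagonal, and its relative coarse moduli space is affine over $\cK_{g,n}(M)$.
\item $\Phi$ is proper and quasi-finite over the open substack of stable maps which send no irreducible component into $W$.
\item The fiber of $\Phi$ over a stable map has finitely many points if the components sent into $W$ avoid the additive points.
\item If $g\ge1$ and $2g-2+n>0$, then $\Phi$ is proper if and only if $\cM$ is tame, and quasi-finite if and only if there are no additive points.
\end{enumerate}
\end{theorem}

\begin{proof}
The base changes of $\Phi$ are the stacks $\cK(C\times_M\cM/C)$, and the relative coarse space is computed on a smooth atlas \cite[Theorem 3.1]{AOV2}. So (1)--(3) follow from Theorem \ref{relative}. They give the sufficiency of both conditions in (4). Necessity is proved in \ref{alpha} and \ref{zp}.
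\end{proof}

\begin{corollary}\label{purity}
Let $B$ be a normal integral noetherian scheme with a morphism to $\cK_{g,n}(M)$. Let $\cZ$ be an integral closed substack of $B\times_{\cK_{g,n}(M)}\cK_{g,n}(\cM)$ dominating $B$.
\begin{enumerate}
\item If $\cZ$ is generically quasi-finite over $B$, there is an effective Weil divisor $E$, possibly zero, such that $\cZ$ is proper over an open set $U\subset B$ if and only if $U\cap E=\emptyset$.
\item If the maps with a component in $W$ form a subset of codimension at least two in $B$, then $\cZ$ is proper and quasi-finite over all of $B$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume that $B=\Spec A$. By Theorem \ref{relative}(1), the coarse space of $\cZ$ is the spectrum of a domain $A[f_1,\dots,f_m]$. In (1) the $f_i$ are algebraic over $A$. As $A$ is normal, this domain is finite over $U$ if and only if the coefficients of the monic minimal polynomials of the $f_i$ are regular on $U$. Take for $E$ the sum of the polar divisors of these coefficients. In (2), Theorem \ref{relative}(2) shows that (1) applies and that $E=0$.
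\end{proof}

\begin{corollary}\label{qproj}
If $M$ is projective over a field, the open and closed substack $\cK_{g,n}(\cM,\beta)$ of maps with target class $\beta$ is separated and of finite type. Its coarse space is affine over the projective coarse space of $\cK_{g,n}(M,\beta)$, hence quasi-projective.
\end{corollary}

\begin{proof}
Apply Theorem \ref{relative}(1) to a finite cover of $\cK_{g,n}(M,\beta)$ by a scheme, and use Chevalley's theorem.
\end{proof}

\section{Examples: torsors under $\alpha_p$ and $\ZZ/p$}\label{S:examples}

\subsection{Constant maps}
Let $g\ge1$ and $2g-2+n>0$. Let $m\in M(k)$ be a geometric point of the wild locus, with stabilizer $G$. A finite group scheme over $k$ is linearly reductive if its identity component is diagonalizable and its group of components has order prime to $p$ \cite[\S2]{AOV1}. By the result of \cite{DG} quoted above, $G$ therefore contains a subgroup $H$ isomorphic to $\alpha_p$ or $\ZZ/p$. The morphism $\cB H\to\cM\times_M\Spec k$ is finite.

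To an elliptic curve $E$ over a $k$-scheme we attach a stable $n$-pointed curve $C$ of genus $g$. If $(g,n)=(1,1)$ we take $E$ itself. Otherwise we glue to the origin of $E$ a fixed stable curve of genus $g-1$ with $n+1$ markings. As $C$ retracts onto $E$, pulling back torsors from $E$ to $C$ is injective on isomorphism classes. We map $C$ to the point $m$ and put $\cY=C\times_M\cM$.

\subsection{The case $H=\alpha_p$}\label{alpha}
Take $E$ supersingular over $k$. Frobenius is zero on $H^1(E,\cO_E)$, so $H^1(E,\alpha_p)\simeq k$ is infinite. By Lemma \ref{finite}, the stack of $\alpha_p$-torsors on $C$ is finite over $\Sec(\cY/C)$. Hence the fiber of $\Phi$ over our constant map has infinitely many points. Its coarse space is affine, so this fiber is neither quasi-finite nor proper.

\subsection{The case $H=\ZZ/p$}\label{zp}
We transport the example of \cite[1.3]{AOV2} to $\cM$. Take $E$ over a discrete valuation ring containing $k$, with ordinary generic fiber and supersingular closed fiber. After extending the ring, $E_\eta$ has a geometrically nontrivial $\ZZ/p$-torsor. This defines a twisted section over $\eta$.

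Suppose that $\Phi$ is proper. Then this twisted section extends to $\cC\to\cY$ over an extension $R'$, which we may take complete with algebraically closed residue field. By Lemma \ref{finite}(1), the extension lifts to $\cB(\ZZ/p)$. So the torsor extends to $E_{R'}$ minus the origin of the closed fiber, and then to $E_{R'}$ by purity. It is trivial on the supersingular fiber, hence trivial, which is a contradiction. This completes the proof of Theorem \ref{main}(4). \qed

\subsection{Genus zero}\label{genus0}
For $e=0,1$, let $G_e$ be the kernel of the Frobenius $\cO(e)\to\cO(pe)$ on $\PP^1_k$, and let $\cM_e=\cB G_e$. Both stacks have coarse space $\PP^1$ and stabilizer $\alpha_p$ at every point.

A twisted curve $\cC$ of genus zero has $H^1(\cC,\cO_\cC)=0$, so over an algebraically closed field all its $\alpha_p$-torsors are trivial. For the target $\cM_0$, good reduction therefore always holds after extending the valuation ring. Step 4 of the proof of Theorem \ref{relative} then shows that $\Phi$ is proper and quasi-finite in genus zero.

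For the target $\cM_1$, the fiber of $\Phi$ over the identity of $\PP^1$, with any markings, contains the infinite set
\[
H^1(\PP^1,G_1)=H^0(\PP^1,\cO(p))\big/\{s^p: s\in H^0(\PP^1,\cO(1))\}.
\]
Here $\Phi$ is neither quasi-finite nor proper. So in genus zero no condition on the stabilizers alone is equivalent to either property.

\end{document}
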